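\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[authoryear]{natbib}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newlist{listi}{enumerate}{1}
\setlist[listi,1]{label=(\roman*),align=left}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\et}{^{\star}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}[1]{\left(#1\right)}
\newcommand{\cro}[1]{\left[#1\right]}
\newcommand{\scal}[2]{\langle #1,#2\rangle}
\newcommand{\hf}{\widehat f}
\newcommand{\of}{\overline f}
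\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title[The best leading constant in $\ell_1$-oracle inequalities]{The best leading constant in $\ell_1$-oracle inequalities for regression with heteroscedastic and heavy-tailed errors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In fixed design regression with independent errors, Baraud and Maillard proved an oracle inequality for the absolute loss with leading constant $3$. Their estimator adapts both to the unknown moments of the errors and to the degree of the extremal element that approximates the regression function. We determine the constants for which such a result is possible. For every $\eps>0$, we build an estimator with leading constant $2+\eps$, under the same assumptions and with the same rates. We then show that no estimator achieves the constant $2$, even up to logarithmic factors in the remainder. This contrasts with the selection of a density from a finite family, where $2$ is attained. The obstruction comes from the double adaptation: the constant $2$ is attained, up to a logarithm in the remainder, when the degree is given, and without logarithm when a bound on the moments of the responses is given.
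\end{abstract}
\maketitle

\section{Introduction}
Let $x_1,\ldots,x_n$ be deterministic points of a set $\mathcal X$. We observe
\[
Y_i=f\et(x_i)+\xi_i\quad\text{for }i\in\{1,\ldots,n\},
\]
where the errors $\xi_i$ are independent, integrable and centred. We wish to estimate $f\et$ for the loss $\ell(f,g)=n^{-1}\sum_{i=1}^n|f(x_i)-g(x_i)|$ with the help of a class $\cF$ of functions which need not contain $f\et$. For $p\in[1,2]$, we set
\[
\sigma_p=\pa{\frac1n\sum_{i=1}^n\E|\xi_i|^p}^{1/p}\in[0,+\infty].
\]

\citet{BM} associate with $\cF$ the sets $\cO(D)$ of its extremal elements with degree at most $D$. When $\cF$ consists of monotone functions, for instance, $\cO(D)$ contains those which take at most $D-1$ values. Their Theorem~1 provides an estimator $\hf$, depending on $\cF$ and the data only, such that for all $D$ and $\of\in\cO(D)$,
\begin{equation}\label{eq-BM0}
\E\cro{\ell(\hf,\of)}\le2\ell(f\et,\of)+\kappa\inf_{p\in[1,2]}\sigma_p\pa{\frac Dn}^{1-1/p},
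\end{equation}
up to an arbitrarily small optimisation error. Hence, with $c=3$,
\begin{equation}\label{eq-BM1}
\E\cro{\ell(f\et,\hf)}\le\inf_{D\ge1}\cro{c\,\ell(f\et,\cO(D))+\kappa\inf_{p\in[1,2]}\sigma_p\pa{\frac Dn}^{1-1/p}}.
\end{equation}
When the model is misspecified, the first term does not vanish as $n$ grows and $c$ governs the bound. We ask how small $c$ can be.

The analogous question for densities and the total variation distance has been much studied. The minimum distance estimator of \citet{Yat} has constant $3$. \citet{BKM} showed that $3$ is optimal for estimators with values in the model, and that other estimators achieve $2$ when the model is finite. A construction of \citet{CDSS} rules out smaller constants. For finite models, \citet{BBEKM} obtained the constant $2$ with a nearly optimal remainder, and \citet{KST} and \citet{AACSSZ} with the optimal one.

Less is known in regression. \citet{LHJ} studied the estimator of Baraud and Maillard for a random design and bounded responses. They obtained the constant $3$ and proved that it is optimal among estimators with values in $\cF$. \citet{Bar} showed that the criterion of Baraud and Maillard vanishes at the isotonic least squares estimator, from which one can derive the constant $2$ for the particular class of nondecreasing functions. We know of no inequality of the form \eqref{eq-BM1} with $c<3$ for general classes. The above results for densities do not provide a template for one, since their remainders involve the cardinality of the whole model, while \eqref{eq-BM1} only involves the degree of the approximant.

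Our answer is that \emph{inequality \eqref{eq-BM1} can be achieved on all classes, with $\kappa$ depending on $c$ only, if and only if $c>2$.} More precisely:
\begin{listi}
\item For $\eps\in(0,1]$, the constants $2$ and $3$ in \eqref{eq-BM0} and \eqref{eq-BM1} can be replaced by $1+\eps$ and $2+\eps$, provided that $D$ is replaced by $D/\eps^2$ in the remainder (Theorem~\ref{thm-main}).
\item One cannot take $\eps=0$ in either inequality. In \eqref{eq-BM0}, the order $D/\eps^2$ is optimal. In \eqref{eq-BM1}, the order $D/\eps$ at least is necessary (Theorem~\ref{thm-lower}).
\item The value $c=2$ is reached if one gives up adaptation either to $D$ or to the size of the errors (Theorem~\ref{thm-two}).
\end{listi}

Section~\ref{sect-constr} describes the estimator. The results are stated in Section~\ref{sect-main} and applied to shape constraints in Section~\ref{sect-shape}. Theorems~\ref{thm-main} and~\ref{thm-lower} are proven in Sections~\ref{sect-pf1} and~\ref{sect-pf2}, and the remaining results in Section~\ref{sect-other}.

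In what follows, $\kappa,C,C_0,C_1$ are positive numerical constants, and $C$ may change from line to line. We write $|\cdot|_1$, $|\cdot|_2$ and $\scal\cdot\cdot$ for the usual norms and inner product of $\R^n$, $\sgn(x)=\1_{x>0}-\1_{x<0}$ and $\ell(f,\cG)=\inf_{g\in\cG}\ell(f,g)$, with $\inf\varnothing=+\infty$. The letters $e_1,e_2,\ldots$ denote independent Rademacher variables. Given $p$, we set $\gamma=1-1/p\le1/2$.

\section{The statistical framework and the construction of the estimator}\label{sect-constr}
\subsection{The setting}
We identify a function $f$ with the vector of its values $f_i=f(x_i)$, and an estimator with a measurable function of $Y=(Y_1,\ldots,Y_n)$ with values in $\R^n$. If some design points coincide, averaging the corresponding coordinates turns a vector into a function without increasing its distance to any function. By convexity again, a randomised estimator may be replaced by its conditional expectation given $Y$.

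We measure the size of the errors with Huber's function, defined for $\tau>0$ by $H_\tau(x)=x^2/(2\tau)$ if $|x|\le\tau$ and $H_\tau(x)=|x|-\tau/2$ otherwise. We set $H_0(x)=|x|$. This function is even, convex and $1$-Lipschitz in $x$, nonincreasing in $\tau$, and for $p\in[1,2]$,
\begin{equation}\label{eq-H}
\tfrac12\pa{|x|\wedge\tfrac{x^2}{\tau}}\le H_\tau(x)\le|x|^p\tau^{1-p},\qquad H_\tau(2x)=2H_{\tau/2}(x)\le4H_\tau(x).
\end{equation}
For $t>0$, we define
\[
R(t)=\frac1n\inf_{\tau>0}\cro{\tau t+\sum_{i=1}^n\E H_\tau(\xi_i)}.
\]
The choice $\tau=\sigma_p(n/t)^{1/p}$ shows that
\begin{equation}\label{eq-R}
R(t)\le2\inf_{p\in[1,2]}\sigma_p\pa{t/n}^{1-1/p}.
\end{equation}

\subsection{Construction of the estimator}
Let $\eps\in(0,1]$ and $\psi(u)=(-1)\vee[(u/\eps)\wedge1]$. For $f\in\cF$, let $\cU(f)\subset[-1,1]^n$ be the convex hull of the vectors
\[
1-2\,\1_{g>f}\quad\text{and}\quad2\,\1_{g<f}-1,\qquad g\in\cF.
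\]
Taking $g=f$, we see that $0\in\cU(f)$. We set
\[
T_\eps(Y,f)=\sup_{u\in\cU(f)}\sum_{i=1}^n(f_i-Y_i)\psi(u_i)
\]
and define $\hf$ as any measurable choice of an element of
\begin{equation}\label{eq-def}
\cE_\eps(Y)=\left\{h\in\R^n,\ n\ell(h,f)\le(1+\eps)T_\eps(Y,f)\text{ for all }f\in\cF\right\}.
\end{equation}

Baraud and Maillard test the residuals of $f$ against the vectors $\sgn(f-g)$, that is, against one competitor at a time. The vector $(\psi(u_i))_i$ is instead a smoothed majority vote among any number of competitors. The idea of looking for a point which is almost as close as the truth to every candidate, and of finding it by duality, is due to \citet{BKM}. The treatment of votes by means of a ramp function comes from margin bounds in classification \citep{KP}. Smoothed ranks are also used by \citet{KST}, for computational purposes.

\begin{prop}\label{prop-exist}
For every $Y\in\R^n$, the set $\cE_\eps(Y)$ is nonempty.
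\end{prop}
This set is also compact and convex, and its graph is closed since $T_\eps(\cdot,f)$ is continuous. Its element with smallest Euclidean norm is therefore a measurable choice. The proof uses a standard form of duality.

\begin{lem}\label{lem-minimax}
Let $(F_\omega)$ be a family of continuous convex functions on a compact convex subset of a Euclidean space. Assume that $\min\sum_{j=1}^MF_{\omega_j}\le0$ for all $M\ge1$ and all $\omega_1,\ldots,\omega_M$, not necessarily distinct. Then there is a point at which all the $F_\omega$ are nonpositive.
\end{lem}
\begin{proof}
By compactness, we may assume that the family is finite. Convex combinations with rational weights have a nonpositive minimum, hence so do all convex combinations. The minimax theorem concludes.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-exist}]
Since \eqref{eq-def} is an intersection of compact balls, it suffices to treat finitely many of them. We apply Lemma~\ref{lem-minimax} on a cube containing their centres. It is then enough to show that the coordinatewise median $m$ of any $f^1,\ldots,f^M\in\cF$ satisfies
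\begin{equation}\label{eq-median}
\sum_{j=1}^Mn\ell(m,f^j)\le(1+\eps)\sum_{j=1}^MT_\eps(Y,f^j).
\end{equation}
This is clear for $M=1$. For $M\ge2$, let
\[
u^j=\frac1M\cro{\sum_{k<j}\pa{1-2\,\1_{f^k>f^j}}+\sum_{k>j}\pa{2\,\1_{f^k<f^j}-1}}\in\cU(f^j).
\]
Fix $i$ and sort $f_i^1,\ldots,f_i^M$ into $z_1\le\ldots\le z_M$, breaking ties by the index. If $f_i^j$ has rank $r$, then $u_i^j=(2r-1-M)/M$. The numbers $c_r=\psi((2r-1-M)/M)$ satisfy $c_{M+1-r}=-c_r$. With $l=\lfloor M/2\rfloor$, Chebyshev's sum inequality thus gives
\[
\sum_{j=1}^M(f_i^j-Y_i)\psi(u_i^j)=\sum_{r>M-l}c_r(z_r-z_{M+1-r})\ge\pa{\frac1l\sum_{r>M-l}c_r}\sum_{r=1}^M|z_r-m_i|.
\]
For $r>M-l$, the $c_r$ are the values of $\psi$ at the midpoints of $l$ equal intervals which partition $[1-2l/M,1]\subset[0,1]$. As $\psi$ is concave and nondecreasing on $[0,1]$, their average is at least $\int_0^1\psi=1-\eps/2\ge1/(1+\eps)$. Summing over $i$ gives \eqref{eq-median}.
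\end{proof}

\section{Extremal elements and main results}\label{sect-main}
\subsection{Extremal elements}
Following \citet{BM}, for an integer $D\ge1$ we denote by $\cO(D)$ the set of those $\of\in\cF$ for which both classes
\[
\left\{\{i,\ g_i>\of_i\},\ g\in\cF\right\}\quad\text{and}\quad\left\{\{i,\ g_i<\of_i\},\ g\in\cF\right\}
\]
have VC-dimension at most $D$. The degree of $\of$ is the smallest such $D$. It is at most $1\vee\log_2|\cF|$. We say that $\cG\subset\R^n$ has \emph{pseudo-dimension} at most $d$ if the sets $\{(i,t),\ t<g_i\}$, $g\in\cG$, form a class with VC-dimension at most $d$.

\begin{prop}\label{prop-pdim}
There is a numerical integer $C_0$ such that, for all $\cF$ and $D$, the pseudo-dimension of $\cO(D)$ is at most $C_0D$.
\end{prop}

\subsection{The main result}
\begin{thm}\label{thm-main}
Let $\eps\in(0,1]$ and $\hf\in\cE_\eps(Y)$. For all $D\ge1$ and $\of\in\cO(D)$,
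\begin{equation}\label{eq-main0}
\E\cro{\ell(\hf,\of)}\le(1+\eps)\ell(f\et,\of)+\kappa R(D/\eps^2).
\end{equation}
In particular,
\begin{equation}\label{eq-main1}
\E\cro{\ell(f\et,\hf)}\le\inf_{D\ge1}\cro{(2+\eps)\ell(f\et,\cO(D))+2\kappa\inf_{p\in[1,2]}\sigma_p\pa{\frac D{n\eps^2}}^{1-1/p}}.
\end{equation}
\end{thm}
The estimator uses neither $D$ nor any information on the errors. Inequality \eqref{eq-main0} also covers i.i.d.\ errors which are merely integrable: by dominated convergence, $R(t)$ then tends to $0$ with $t/n$, although the right-hand side of \eqref{eq-R} may not.

\subsection{The constant 2 cannot be reached}
In the next statement, an estimator may depend on $\cF$, $p$ and $\eps$. We say that it satisfies an inequality \emph{on $\cF$} if the inequality holds for all $f\et$, all independent, centred and bounded errors, all $D$ and all $\of\in\cO(D)$.

\begin{thm}\label{thm-lower}
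Let $p\in(1,2]$, and take the design points distinct.
\begin{listi}
\item There is $a=a(p)>0$ such that, for every $\eps\in(0,1/500]$, there exist $n\in[\eps^{-1},\eps^{-a}]$ and a finite class $\cF$ on which no estimator satisfies
\begin{equation}\label{eq-low1}
\E\cro{\ell(f\et,\hf)}\le(2+\eps)\ell(f\et,\of)+\frac{\sigma_p}{80}\pa{\frac D{n\eps}}^{1-1/p}.
\end{equation}
\item For every $\eps\in(0,1/10]$, there exist $n$ and a finite class $\cF$ on which no estimator satisfies
\begin{equation}\label{eq-low0}
\E\cro{\ell(\hf,\of)}\le(1+\eps)\ell(f\et,\of)+\frac{\sigma_p}{25}\pa{\frac D{n\eps^2}}^{1-1/p}.
\end{equation}
\end{listi}
\end{thm}
By (ii), the dependence on $\eps$ in \eqref{eq-main0} is optimal for each $p\in(1,2]$. In (i), we have $\eps^{-\gamma}\ge n^{\gamma/a}$, and $n$ tends to infinity as $\eps$ tends to $0$. We deduce the following.

\begin{cor}
Let $c>0$. There exists $\kappa(c)<+\infty$ such that, for every $n$ and $\cF$, some estimator satisfies \eqref{eq-BM1} with $\kappa=\kappa(c)$ whatever $f\et$ and the errors, if and only if $c>2$. For $c=2$, this remains impossible if $\kappa$ is allowed to grow like a power of $\log n$.
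\end{cor}
We do not know the exact rate at which the best $\kappa(2+\eps)$ diverges. Theorems~\ref{thm-main} and~\ref{thm-lower} place it between $\eps^{-1/2}$ and $\eps^{-1}$.

\subsection{Two situations in which the constant 2 is reached}
\begin{thm}\label{thm-two}
Let $\cF$ be an arbitrary nonempty class.
\begin{listi}
\item For each $D\in\{1,\ldots,n\}$, there is an estimator, depending on $\cF$ and $D$ only, such that
\[
\E\cro{\ell(f\et,\hf)}\le2\ell(f\et,\cO(D))+\kappa R\pa{D\log(en/D)}.
\]
If $\cF$ is finite, there is an estimator, depending on $\cF$ only, with risk at most $2\ell(f\et,\cF)+\kappa R(\log(e|\cF|))$.
\item For each $p\in(1,2]$ and $B>0$, there is an estimator, depending on $\cF$, $p$ and $B$ only, with the following property. If $\E|Y_i|^p\le B^p$ for all $i$, then for all $D$ and $\of\in\cO(D)$,
\[
\E\cro{\ell(\hf,\of)}\le\ell(f\et,\of)+\kappa B\pa{D/n}^{1-1/p}.
\]
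Its risk is thus at most $\inf_D[2\ell(f\et,\cO(D))+\kappa B(D/n)^{1-1/p}]$.
\end{listi}
\end{thm}
Part (i) applies to a linear space of dimension $d$, for which $\cF=\cO(d+1)$. We do not know whether its logarithm can be removed. Part (ii) applies to Bernoulli responses with $B=1$ and $p=2$. In neither part can $2$ be lowered, as the following Gaussian counterpart of the lower bound of \citet{CDSS} shows.

\begin{prop}\label{prop-gauss}
Let the design points be distinct and the errors standard Gaussian. Let $\cG$ consist of the two constant functions $\pm n^{-1/3}$. Given $c<2$ and $K>0$, for $n$ large enough no estimator satisfies $\E[\ell(f\et,\hf)]\le c\,\ell(f\et,\cG)+K/\sqrt n$ for all $f\et$ bounded by $1$.
\end{prop}

\section{Application to shape-restricted regression}\label{sect-shape}
\citet[Propositions 3, 5 and 8]{BM} bound the degree of $\of$ by
\begin{itemize}
\item $2k+K-1$ if $\cF$ is the class of $k$-piecewise monotone functions and $\of\in\cF$ is constant on each of $K$ intervals;
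\item $3k+2(K-1)$ if $\cF$ is the class of continuous functions which are monotone and either convex or concave on each of $k$ intervals, and $\of\in\cF$ is affine on each of $K$ intervals;
\item $(m+1)K$ if $\cF$ is the monotone single index model on $\R^m$ and the link function of $\of$ is constant on each of $K$ intervals.
\end{itemize}
In each case, \eqref{eq-main1} gives their oracle inequality with $2+\eps$ in place of $3$. Constant functions have bounded degree in these classes. By Proposition~\ref{prop-gauss}, the infimum of the possible constants in \eqref{eq-BM1} is therefore $2$ for each of them.

Their approximation results can be used in the same way. Let $f$ be $k$-piecewise monotone, and let $V$ be the sum of its variations on the $k$ pieces. By their Proposition~4, for each $t>0$ it lies within $V/t$ of a $k$-piecewise monotone function with at most $k+t$ constant pieces. Optimising over $t$ in \eqref{eq-main1} with $p=2$, we obtain for the first class, and every such $f$,
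\[
\E\cro{\ell(f\et,\hf)}\le(2+\eps)\ell(f\et,f)+C\cro{\pa{\frac{V\sigma_2^2}{n\eps^2}}^{1/3}+\frac{\sigma_2}\eps\sqrt{\frac kn}}.
\]

\section{The proof of Theorem~\ref{thm-main}}\label{sect-pf1}
We use two classical facts on a class $\cA$ of subsets of a finite set with VC-dimension at most $d$, $d\ge1$. First, for any probability $Q$ and $\delta\in(0,1]$, $\cA$ is covered by at most $e(d+1)(2e/\delta)^d$ balls of $\mathbb L_1(Q)$ with radius $\delta$ and centres in $\cA$ \citep{Hau}. Second, by Dudley's entropy bound, for every vector $v$,
\begin{equation}\label{eq-rad}
\E\cro{\sup_{A\in\cA}\Big|\sum_{i\in A}e_iv_i\Big|}\le C\sqrt d\,|v|_2;
\end{equation}
see the proof of Lemma~3 in \citet{BM}.

Given $\tau>0$, we split a vector $v$ as $v'+v''$ with $v_i''=v_i\1_{|v_i|\le\tau}$. Since $\sqrt t\,|v''|_2\le\tau t+|v''|_2^2/\tau$, it follows from \eqref{eq-H} that for $t>0$,
\begin{equation}\label{eq-split}
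|v'|_1+\sqrt t\,|v''|_2\le\tau t+2\sum_{i=1}^nH_\tau(v_i).
\end{equation}

Let $\of\in\cO(D)$. By \eqref{eq-def} and the bound $|\psi|\le1$,
\[
n\ell(\hf,\of)\le(1+\eps)\cro{n\ell(f\et,\of)+S}\quad\text{with}\quad S=\sup_{u\in\cU(\of)}\sum_{i=1}^n(-\xi_i)\psi(u_i).
\]
By symmetrisation, $\E S\le2\E\sup_u|\sum_ie_i\xi_i\psi(u_i)|$. We now condition on $\xi$. The contribution of $\xi'$ to this supremum is at most $|\xi'|_1$. As $\psi$ is $(1/\eps)$-Lipschitz and vanishes at $0$, the contraction inequality \citep[Theorem 4.12]{LT} bounds the expected contribution of $\xi''$ by
\[
\frac2\eps\E\cro{\sup_{u\in\cU(\of)}\Big|\sum_{i=1}^ne_i\xi_i''u_i\Big|\ \bigg|\ \xi}.
\]
This supremum may be restricted to the vectors which generate $\cU(\of)$. By \eqref{eq-rad} and the definition of $\cO(D)$, the last display is at most $C\sqrt{D/\eps^2}\,|\xi''|_2$. We apply \eqref{eq-split} with $t=D/\eps^2$, integrate and optimise over $\tau$ to get $\E S\le CnR(D/\eps^2)$. This proves \eqref{eq-main0}. The triangle inequality and \eqref{eq-R} give \eqref{eq-main1}.\qed

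\section{The proof of Theorem~\ref{thm-lower}}\label{sect-pf2}
\subsection{Proof of (i)}
We build one distribution of $Y$ which has three explanations, each with its own degree and its own errors. Two of them together force the estimator to be close to $0$ on a large set, while the remaining one forces it to be close to $1$.

\emph{The data.} Let $N=\lceil\eps^{-a_1}\rceil$, $m=\lceil\eps^{-a_2}\rceil$, $n=Nm$, $k=\lceil100\eps N\rceil$ and $T=2/\eps$, where $a_1,a_2\ge2$ depend on $p$ only and are chosen below. We split $\{1,\ldots,n\}$ into $N$ cells of size $m$. Let $Y=S+Z$, where all the $S_i$ and $Z_i$ are independent, $S_i=m$ with probability $1/m$ and $S_i=0$ otherwise, and $Z_i$ is uniform on $\{-T,T\}$. Let $I=\{i,\ S_i=m\}$. We call a cell \emph{empty} if it does not meet $I$, and denote by $V$ the union of the empty cells. Let
\[
\Omega=\left\{|V|\ge n/4\text{ and }\big||I|-N\big|\le\eps N\right\}.
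\]
The cells are empty independently, with probability $(1-1/m)^m\ge8/27>1/4$. Chebyshev's inequality thus gives $\P(\Omega^c)\le C/(\eps^2N)$. We choose $a_1$ so large that, for all $\eps\le1/500$,
\[
\P(\Omega)\ge1-\eps,\qquad(N\eps)^{-\gamma}\le\eps,\qquad k+1\le121\eps N\le N/4.
\]
Below, $\delta$ stands for quantities bounded by $C\eps^{-2}(m^{-1}\log n)^\gamma$. We choose $a_2$ so large that each of them is at most $\eps/10$. Then $\eps^{-1}\le n\le\eps^{-a}$ with $a=a_1+a_2+1$.

\emph{The class.} It consists of the constant functions $f^-=-\eps$ and $f^+=1$, and of the functions $g_{A,B}$ equal to $0$ on $A$, to $m$ on $B$ and to $2$ elsewhere. Here $A$ is any union of $k$ cells and $B$ is any set disjoint from $A$ with $|B|\le2N$.

The function $f^-$ lies below all the others, so its degree is $1$. Apart from $\varnothing$ and $\{1,\ldots,n\}$, the sets $\{g<f^+\}$ are unions of $k$ cells and the sets $\{g>f^+\}$ are their complements. A shattered set has at most one point in each cell, so $f^+\in\cO(k+1)$. All degrees are at most $\log_2|\cF|\le CN\log n$.

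Assume that $\hf$ satisfies \eqref{eq-low1} on $\cF$.

\emph{First explanation.} Take $f\et=\of=f^+$, which is the mean of $Y$. Then $\sigma_p\le m^\gamma+2T$, and \eqref{eq-low1} gives
\begin{equation}\label{eq-sc1}
\E\cro{\ell(\hf,f^+)}\le\frac{121^\gamma}{80}+\delta<0.14.
\end{equation}

\emph{Second explanation.} Draw the $f_i\et$ independently, equal to $1/\eps$ with probability $\eps$ and to $0$ otherwise. Given $f\et$, let the $S_i$ be independent and equal to $m$ with probability $f_i\et/m$, and leave $Z$ unchanged. Then $Y$ has conditional mean $f\et$ and the same marginal distribution as before. Moreover $\E[\ell(f\et,f^-)]=1+\eps$ and, by Jensen's inequality, $\E\sigma_p\le m^\gamma+2T$. Averaging \eqref{eq-low1} with $\of=f^-$ over $f\et$, we get
\[
\E\cro{\ell(f\et,\hf)}\le(2+\eps)(1+\eps)+\eps+\delta.
\]
Condition on $(S,Z)$. If $i\notin I$, the probability that $f_i\et=1/\eps$ equals $(\eps-1/m)/(1-1/m)\in[\eps-1/m,\eps]$. The conditional mean of $|\hf_i-f_i\et|$ is then at least $(1-2\eps)|\hf_i|+1-1/(m\eps)$. If $i\in I$, an event of probability $1/m$, it is at least $|\hf_i|-1/\eps$. Hence
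\[
\E\cro{\ell(f\et,\hf)}\ge(1-2\eps)\E\cro{\ell(\hf,0)}+1-\delta,
\]
and we deduce that
\begin{equation}\label{eq-sc2}
\E\cro{\ell(\hf,0)}\le1+7\eps.
\end{equation}

\emph{Third explanation.} We now regard $S$ as part of the signal. Fix a value of $S$ for which $\Omega$ holds, and a union $A$ of $k$ empty cells. Let $f_i\et=S_i$ on $A\cup I$. At the other indices, whose proportion we denote by $\lambda\le1$, draw the $f_i\et$ independently, equal to $2$ with probability $1-\eps$ and to $2-2/\eps$ otherwise. Given $f\et$, let the $Z_i\in\{-T,T\}$ be independent with means $f_i\et-S_i$. Then $Y=S+Z$ has conditional mean $f\et$, and $\sigma_p\le2T$.

The variables $f_i\et-S_i$ are independent and centred. Therefore $Z$ is marginally uniform, and $Y$ follows its original conditional distribution given $S$. Besides, the means of $\ell(f\et,g_{A,I})$ and $\ell(f\et,0)$ are respectively $2\lambda$ and $(4-4\eps)\lambda+|I|/N$. Since $f\et$ vanishes on $A$,
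\[
\ell(f\et,\hf)\ge\ell(f\et,0)-\ell(\hf,0)+\frac2n\sum_{i\in A}|\hf_i|.
\]
We average \eqref{eq-low1} with $\of=g_{A,I}$ over $f\et$ and obtain
\[
\E\cro{\frac2n\sum_{i\in A}|\hf_i|-\ell(\hf,0)\ \bigg|\ S}\le6\eps\lambda-\frac{|I|}N+\delta\le-(1-8\eps).
\]

\emph{Conclusion.} We average the last inequality over $A$. Each empty cell belongs to a proportion at least $k/N\ge100\eps$ of the possible sets $A$. Integrating over $\Omega$ and using \eqref{eq-sc2}, we get
\[
200\eps\,\E\cro{\frac{\1_\Omega}n\sum_{i\in V}|\hf_i|}\le1+7\eps-(1-8\eps)(1-\eps)\le16\eps.
\]
Consequently,
\[
\E\cro{\ell(\hf,f^+)}\ge\E\cro{\frac{\1_\Omega}n\sum_{i\in V}(1-|\hf_i|)}\ge\frac{1-\eps}4-0.08>0.16,
\]
which contradicts \eqref{eq-sc1}.\qed

\subsection{Proof of (ii)}
We use a second moment argument of the soft covering type. Let $M=\lceil\eps^{-2}\exp(64\eps^2n)\rceil$, with $n$ so large that $\log_2(M+1)\le100\eps^2n$. Draw $s^1,\ldots,s^M$ independently and uniformly in $\{-1,1\}^n$. For $y\in\{-1,1\}^n$, set
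\[
L_j=\prod_{i=1}^n(1+8\eps s_i^jy_i)\ge0,\qquad\overline L=\frac1M\sum_{j=1}^ML_j,\qquad W=\frac1M\sum_{j=1}^ML_js^j.
\]
Then $\E\overline L=1$, $\E W=8\eps y$, and each coordinate of $W$ has variance at most $(1+64\eps^2)^n/M\le\eps^2$. We may thus fix $s^1,\ldots,s^M$ such that the average over $y$ of
\[
\Phi(y)=2\eps n\overline L+2|W-8\eps y|_1
\]
is at most $4\eps n$. Let $\cF=\{0,s^1,\ldots,s^M\}$. Its elements have degrees at most $100\eps^2n$.

Assume that $\hf$ satisfies \eqref{eq-low0} on $\cF$. After truncation, we may assume that it takes its values in $[-1,1]^n$, where $n\ell(h,s^j)=n-\scal h{s^j}$. Applied with $f\et=y$ and $\xi=0$, inequality \eqref{eq-low0} gives $\scal{y-\hf(y)}{s^j}\le2\eps n$ for all $j$. Hence $\scal{y-\hf(y)}W\le2\eps n\overline L$ and
\[
8\eps\pa{n-|\hf(y)|_1}\le\scal{y-\hf(y)}{8\eps y}\le\Phi(y).
\]
Now take $f\et=\of=0$ and Rademacher errors. The last display gives $\E[\ell(\hf,0)]\ge1/2$, whereas \eqref{eq-low0} bounds this quantity by $100^\gamma/25\le2/5$.\qed

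\section{The other proofs}\label{sect-other}
Let $\nu$ be a finitely supported probability on $\R$ with smallest median $m$. Its \emph{centred sign} is the function $\phi$ equal to $\sgn(t-m)$ for $t\ne m$, with $\phi(m)\in[-1,1]$ chosen so that $\int\phi\,d\nu=0$. It satisfies $\phi(t)(t-m)=|t-m|$ for all $t$.

\subsection{Proof of Proposition~\ref{prop-pdim}}
Assume that $(i_1,t_1),\ldots,(i_k,t_k)$ are shattered. The indices $i_l$ are then distinct. For $e\in\{-1,1\}^k$, choose $f^e\in\cO(D)$ such that $f^e_{i_l}>t_l$ if and only if $e_l=1$. Then $(e_l-e_l')\sgn(f^e_{i_l}-f^{e'}_{i_l})=|e_l-e_l'|$ for all $e,e'$. For $e$ and $e'$ independent and uniform, we get by symmetry
\[
k=2\E\sum_{l=1}^ke_l\sgn(f^e_{i_l}-f^{e'}_{i_l})\le2\E\sup_{g\in\cF}\sum_{l=1}^ke_l\sgn(g_{i_l}-f^{e'}_{i_l})\le C\sqrt{kD},
\]
where we used \eqref{eq-rad} conditionally on $e'$. Hence $k\le C^2D$.\qed

\subsection{Proof of Theorem~\ref{thm-two}(i)}
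The combination of multiplicative weights with weighted medians in Step~1 is a regression version of the method of \citet{KST} and \citet{AACSSZ}. The rest of the construction deals with infinite classes and with unbounded errors of unknown size.

For the first claim, let $\cG=\cO(D)$, which we may assume nonempty, $d=(C_0D)\wedge n$ and $L=2d\log(en/d)$. For the second, let $\cG=\cF$, $L=2\log(e|\cF|)$ and $d=\lfloor L\rfloor$. In both cases $\cG$ has pseudo-dimension at most $d\le L$. We replace $\cG$ by a countable dense subset, which settles measurability. Since $R(\lambda t)\le\lambda R(t)$ for $\lambda\ge1$, it suffices to bound the risk by $2\ell(f\et,f)+CR(L)$ for each $f\in\cG$.

\emph{Step 1: the estimator.} Consider the Luxemburg norm and the associated distance to $\cG$,
\[
\|v\|=\inf\Big\{\tau>0,\ \sum_{i=1}^nH_\tau(v_i)\le12L\tau\Big\},\qquad\rho(y)=\inf_{g\in\cG}\|y-g\|.
\]
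We have $\|v\|\le|v|_1/12$. Moreover $\sum_iH_\tau(v_i)\ge12L\tau$ for $\tau\le\|v\|$, with equality at $\tau=\|v\|$.

Write $\rho=\rho(Y)$. If $\rho=0$, we set $\hf=Y$. Otherwise we draw $\tau$ uniformly in $[\rho/2,\rho]$, and then independent $a_i$, uniform in $[Y_i-\tau,Y_i]$. With $J=\lceil n/L\rceil$, we define for $g\in\cG$
\[
q_i(g)=a_i+\frac\tau J\sum_{k=0}^{J-1}\1_{g_i>a_i+k\tau/J}\in[a_i,a_i+\tau],
\]
and $\cQ=\{q(g),\ g\in\cG\}$. Then $|\cQ|\le e^L$. This is clear in the second case. In the first, Sauer's lemma gives $|\cQ|\le(enJ/d)^d\le(en/d)^{2d}$.

Let $w_1$ be the uniform probability on $\cQ$. For $i=1,\ldots,n$, let $m_i$ and $\phi_i$ be the smallest median and the centred sign of the distribution of $v_i$ when $v\sim w_i$, and set
\[
w_{i+1}(v)=w_i(v)\cro{1+\frac{\phi_i(v_i)(Y_i-m_i)}{4\tau}},\qquad\hf_i=m_i+\sgn(Y_i-m_i)H_\tau(Y_i-m_i).
\]
Since $|Y_i-m_i|\le\tau$ and $\phi_i$ is centred, $w_{i+1}$ is a probability.

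\emph{Step 2: a pathwise inequality.} Assume that $\rho>0$, fix $f\in\cG$ and let $v=q(f)$. From $w_{n+1}(v)\le1$ and $\log(1+x)\ge x-x^2$ for $|x|\le1/4$, we get
\begin{equation}\label{eq-regret}
\sum_{i=1}^n\phi_i(v_i)(Y_i-m_i)\le4\tau L+\frac12\sum_{i=1}^nH_\tau(Y_i-m_i).
\end{equation}
Let $s_i=1$ if $f_i>a_i+\tau$, $s_i=-1$ if $f_i<a_i$, and $s_i=\phi_i(v_i)$ otherwise. Then
\begin{equation}\label{eq-round}
|m_i-f_i|\le s_i(f_i-Y_i)+\phi_i(v_i)(Y_i-m_i)+2\tau L/n.
\end{equation}
In the last case, this follows from $|v_i-f_i|\le\tau L/n$. In the first, $v_i=a_i+\tau$ and it suffices to check that $Y_i-m_i\le\phi_i(v_i)(Y_i-m_i)$. This holds because either $\phi_i(v_i)=1$ or $m_i=v_i\ge Y_i$. The second case is symmetric.

Next we claim that
\begin{equation}\label{eq-move}
|\hf_i-f_i\et|+H_\tau(Y_i-m_i)\le|m_i-f_i\et|+2H_\tau(\xi_i).
\end{equation}
By translation and symmetry, take $m_i=0\le Y_i$, so that $\hf_i=H_\tau(Y_i)$. If $f_i\et\le0$, the left-hand side is $|f_i\et|+2H_\tau(Y_i)$, and $Y_i\le\xi_i$. If $f_i\et>0$, it is $f_i\et+2(H_\tau(Y_i)-f_i\et)_+$, and we use that $H_\tau$ is $1$-Lipschitz.

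Let $\delta_i$ be the distance from $f_i$ to the segment with endpoints $m_i$ and $f_i\et$, so that $|m_i-f_i\et|+2\delta_i=|m_i-f_i|+|f_i-f_i\et|$. As $H_\tau$ is convex and $1$-Lipschitz,
\[
H_\tau(Y_i-f_i)\le H_\tau(Y_i-m_i)+H_\tau(\xi_i)+\delta_i.
\]
Adding half of this inequality to \eqref{eq-move} yields
\[
|\hf_i-f_i\et|+\tfrac12H_\tau(Y_i-m_i)+\tfrac12H_\tau(Y_i-f_i)\le|m_i-f_i|+|f_i-f_i\et|+\tfrac52H_\tau(\xi_i).
\]
We sum over $i$ and use \eqref{eq-regret} and \eqref{eq-round}. Since $\tau\le\|Y-f\|$, we have $\frac12\sum_iH_\tau(Y_i-f_i)\ge6\tau L$, which cancels the terms in $\tau L$. Since $H_\tau\le2H_\rho$, we obtain
\begin{equation}\label{eq-path}
n\ell(f\et,\hf)\le2n\ell(f\et,f)-\sum_{i=1}^ns_i\xi_i+5\sum_{i=1}^nH_\rho(\xi_i).
\end{equation}
This also holds when $\rho=0$, with $s_i=0$.

\emph{Step 3: the linear term.} Let $\overline s_i(y)$ be the mean of $s_i$ over the randomisation when the data are $y$. The variable $s_i$ is a function of $\tau$, $a_1,\ldots,a_n$ and $y_1,\ldots,y_{i-1}$. Thus $y_i$ only acts on $\overline s_i$ through the distribution of $(\tau,a_i)$.

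Let $y'$ be obtained from $y$ by adding $u$ to $y_i$, with $0<|u|\le\rho(y)$. Then $|\rho(y)-\rho(y')|\le|u|/12$, so the distribution of $\tau$ moves by at most $|u|/(6\rho(y))$ in total variation. Given $\tau\ge\rho(y)/2$, that of $a_i$ moves by at most $2|u|/\rho(y)$. As $|\overline s_i|\le1$, we get $|\overline s_i(y)-\overline s_i(y')|\le6[1\wedge(|u|/\rho(y))]$ for every $u\neq0$. We take $y=Y$ and $u=-\xi_i$, so that $y'$ is independent of $\xi_i$. By \eqref{eq-H}, $|\E[s_i\xi_i]|\le12\E H_\rho(\xi_i)$. In view of \eqref{eq-path}, it remains to show that
\begin{equation}\label{eq-scale}
\E\sum_{i=1}^nH_\rho(\xi_i)\le CnR(L).
\end{equation}

\emph{Step 4: proof of \eqref{eq-scale}.} Let $Y'$ be an independent copy of $Y$, $U=Y-Y'$ and $M=(Y+Y')/2$. By Jensen's inequality given $Y$, we may replace $\xi$ by $U$ in \eqref{eq-scale}. Set
\[
S=\sup_{r\ge0,\,g\in\cG}\sum_{i=1}^nU_i\1_{|U_i|>r}\sgn(g_i-M_i)\ge0.
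\]
We claim that
\begin{equation}\label{eq-anti}
\sum_{i=1}^nH_\rho(U_i)\le96L\|U\|+S.
\end{equation}
This is clear if $\rho\ge\|U\|$. Otherwise, let $t\in(\rho,\|U\|)$, choose $g\in\cG$ with $\|Y-g\|\le t$, and set $\varsigma_i=\sgn(U_i)\sgn(g_i-M_i)$. If $\varsigma_i\le0$, then $|Y_i-g_i|\ge|U_i|/2$. By \eqref{eq-H}, $(1-\varsigma_i)H_t(U_i)\le8H_t(Y_i-g_i)$ for all $i$. Moreover, $H_t(x)/x$ increases continuously from $0$ to $1$ on $(0,+\infty)$, so it is a mixture of the functions $\1_{x>r}$. Hence $\sum_i\varsigma_iH_t(U_i)\le S$ and $\sum_iH_t(U_i)\le96Lt+S$. Letting $t$ decrease to $\rho$ gives \eqref{eq-anti}.

Fix any $\tau_0>0$. Distinguishing whether $\|U\|\le\tau_0$ or not, we see that $L\|U\|\le\tau_0L+\sum_iH_{\tau_0}(U_i)$. Given $M$ and the $|U_i|$, the vector $U$ is distributed as $(e_i|U_i|)_i$. The sets $\{i,\ |U_i|>r,\ g_i>M_i\}$ form a class with VC-dimension at most $d+1$. Indeed, if we remove from a shattered set an index with smallest $|U_i|$, the rest is shattered by the sets $\{i,\ g_i>M_i\}$. The same holds with $g_i<M_i$, by taking complements and slightly lowering the thresholds $M_i$. By \eqref{eq-rad} and \eqref{eq-split},
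\[
\E S\le C\cro{\tau_0L+\sum_{i=1}^n\E H_{\tau_0}(U_i)}.
\]
Finally, $\E H_{\tau_0}(U_i)\le4\E H_{\tau_0}(\xi_i)$ by convexity and \eqref{eq-H}. Optimising over $\tau_0$ gives \eqref{eq-scale}.\qed

\subsection{Proof of Theorem~\ref{thm-two}(ii)}
We reduce the problem to a Bayesian one and reveal the responses in a random order. The excess risk is then bounded by a martingale term, part of which is absorbed by the decrease of the Bayes risk. This compensation is in the spirit of the offset processes of \citet{LRS}, and it is what avoids a logarithmic factor.

\emph{Step 1: reduction to a Bayes risk.} By scaling, we take $B=1$, so that $f\et\in[-1,1]^n$. Our estimator takes its values in $[-1,1]^n$. The difference $\ell(\hf,\of)-\ell(f\et,\of)$ is then unchanged when $\of$ is truncated to $[-1,1]$. Let $\cG_D$ be the set of the truncated elements of $\cO(D)$, for $D\le n$. Its pseudo-dimension is at most $C_0D$.

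We round the responses towards $0$ on a finite grid $\mathcal Y$ depending on $n$ and $p$. Since $p>1$, the grid can be chosen so that the means move by at most $1/n$, and the moment bound is preserved. We may thus assume that $Y\in\mathcal Y^n$. The estimators now form a compact convex subset of a Euclidean space.

Call \emph{state} a triple $\omega=(P,D,f)$, where $P$ is a product distribution on $\mathcal Y^n$ satisfying the moment bound and $f\in\cG_D$. We write $f\et$ for the mean of $P$. By Lemma~\ref{lem-minimax}, it suffices to consider a random state with finitely many values, with $Y\sim P$ given $\omega$, and to find an estimator such that
\begin{equation}\label{eq-bayes}
\E\cro{\ell(\hf,f)}\le\Delta+C\Lambda n^{-\gamma},\quad\text{where }\Delta=\E[\ell(f\et,f)],\ \Lambda=\E[D^\gamma].
\end{equation}
We take for $\hf_i$ a conditional median of $f_i$ given $Y$.

Let $(I_1,\ldots,I_n)$ be an independent uniform permutation, and let $\cB_s$ be generated by this permutation and $Y_{I_1},\ldots,Y_{I_s}$. Let $G_s$ be the minimum of $\E|f_{I_s}-z|$ over $\cB_{s-1}$-measurable variables $z$. By symmetry, $G_s$ is unchanged if $f_{I_s}$ is replaced by $f_{I_t}$ with $t\ge s$. Hence $G_s$ is nonincreasing in $s$. Moreover $\E[\ell(\hf,f)]\le G_s$ for all $s$. We shall prove that for $1\le N\le n/2$,
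\begin{equation}\label{eq-rec}
G_{2N}-\Delta\le\tfrac12(G_N-G_{2N})+C\Lambda N^{-\gamma}.
\end{equation}
The numbers $h_N=N^\gamma(G_N-\Delta)$ then satisfy $h_{2N}\le(2^\gamma/3)h_N+C\Lambda$ and $h_1\le1\le\Lambda$. They are thus at most $C\Lambda$ along the powers of $2$. The largest power of $2$ not exceeding $n$ gives \eqref{eq-bayes}.

\emph{Step 2: reduction to a martingale term.} Below, $s$ runs over $\{N+1,\ldots,2N\}$. Let $b=(D/N)^\gamma$ and $\beta=\E b=\Lambda N^{-\gamma}$. Let $z_s$ be a conditional median of $f_{I_s}$ given $\cB_{N-1}$, and
\[
W_s=b\lceil(f_{I_s}-z_s)/b\rceil.
\]
Let $\phi_s$ be the centred sign of the conditional distribution of $W_s$ given $\cB_{s-1}$, and $a_s=\phi_s(W_s)$. Then $\E[a_sW_s]$ is the mean distance of $W_s$ to its conditional median, so
\begin{equation}\label{eq-mad}
\E[a_sW_s]\ge G_{2N}-\beta,\qquad\text{while}\qquad\E|W_s|\le G_N+\beta.
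\end{equation}
Therefore
\begin{equation}\label{eq-offset}
\Xi=\sum_s|W_s|\,|a_s-\sgn W_s|=\sum_s\pa{|W_s|-a_sW_s}
\end{equation}
satisfies $\E\Xi\le N(G_N-G_{2N}+2\beta)$.

Let $\zeta_s=Y_{I_s}-\E[Y_{I_s}|\cB_{s-1}]$. Given $\omega$ and $\cB_{s-1}$, the variable $a_s$ is fixed, $Y_{I_s}$ has mean $f\et_{I_s}$, and $|\zeta_s|^p$ has mean at most $2^p\le4$. Since $\E[a_s|\cB_{s-1}]=0$,
\[
\E[a_sW_s]\le\beta+\E[a_sf_{I_s}]\le\beta+\Delta+\E[a_sf\et_{I_s}]=\beta+\Delta+\E[a_s\zeta_s].
\]
In view of \eqref{eq-mad} and the bound on $\E\Xi$, inequality \eqref{eq-rec} follows from
\begin{equation}\label{eq-chain}
\E\sum_sa_s\zeta_s\le\tfrac12\E\Xi+CN\beta.
\end{equation}

\emph{Step 3: proof of \eqref{eq-chain}.} For $j\ge0$, let $r_j=320\cdot4^j$. For each value of $D$ and each $g\in\cG_D$, consider the integer vector $(\lceil(g_{I_s}-z_s)/b\rceil)_s$ truncated to $[-r_j,r_j]$. It is determined by the trace of the subgraph of $g$ on the $2r_jN$ points $(I_s,z_s+kb)$, $-r_j\le k<r_j$. We apply Haussler's bound to the uniform probability on these points, with $\delta=4^{-j}/(2r_j)$. It provides a $\cB_N$-measurable set of at most $\exp[CD(j+1)]$ integer vectors such that each truncated vector differs from one of them in at most $4^{-j}N$ coordinates.

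Let $w^j$ be the vector associated in this way with $(D,f)$, chosen as a function of $\omega$ and $\cB_N$. We set
\[
a_s^j=\phi_s(bw_s^j)\ \text{ if }|w_s^j|<r_j,\qquad a_s^j=\sgn(w_s^j)\ \text{ otherwise.}
\]
At a coordinate where $w^j$ agrees with the truncated vector of $f$, either $a_s^j=a_s$, or $|W_s|\ge r_jb$ and $a_s^j=\sgn W_s$. By \eqref{eq-offset},
\[
\sum_s|a_s-a_s^j|\le4^{-j}\pa{2N+\frac\Xi{320b}}.
\]
As $|W_s|\le2+b$ and $b\ge N^{-\gamma}$, we have $a^j=a$ for all $j$ beyond some deterministic index. Thus $a=\sum_{j\ge0}\alpha^j$, with $\alpha^0=a^0$ and $\alpha^j=a^j-a^{j-1}$. Since $|\alpha_s^j|^p\le2|\alpha_s^j|$,
\begin{equation}\label{eq-incr}
\sum_s|\alpha_s^j|^p\le10\cdot4^{-j}\pa{2N+\frac\Xi{320b}}\quad\text{for all }j\ge0.
\end{equation}
Furthermore, conditionally on $\cB_N$, $\alpha^j$ belongs to a family $\cA_{j,D}$ of at most $\exp[C_1D(j+1)]$ predictable processes, indexed by the possible values of $(w^j,w^{j-1})$, or of $w^0$ if $j=0$.

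For every real $x$, $\exp(x-|x|^p)\le1+x+|x|^p$. This follows from $|x|^p\ge|x|\wedge x^2$, by treating the cases $x\le0$, $0\le x\le1$ and $x\ge1$ separately. For a predictable $\alpha$ and $\eta>0$, the variable
\[
X(\eta,\alpha)=\exp\cro{\eta\sum_s\alpha_s\zeta_s-\eta^p\sum_s|\alpha_s|^p(|\zeta_s|^p+4)}
\]
therefore has conditional mean at most $1$ given $\cB_N$. With $\eta_{j,D}=2^j(D/N)^{1/p}$, it follows that
\[
X_j=\sum_{D'=1}^ne^{-(C_1+1)D'(j+1)}\sum_{\alpha\in\cA_{j,D'}}X(\eta_{j,D'},\alpha)
\]
has mean at most $1$. Keeping only the term indexed by $(D,\alpha^j)$ and using $\log X_j\le X_j$, we get
\[
\sum_s\alpha_s^j\zeta_s\le\eta_{j,D}^{p-1}\sum_s|\alpha_s^j|^p(|\zeta_s|^p+4)+\frac{(C_1+1)D(j+1)}{\eta_{j,D}}+\frac{X_j}{\eta_{j,1}}.
\]
Here $\eta_{j,D}^{p-1}\le2^jb$, $D/\eta_{j,D}=2^{-j}Nb$ and $1/\eta_{j,1}\le2^{-j}N\beta$. The variable $b|\alpha_s^j|^p$ is determined by $\omega$ and $\cB_{s-1}$, so $|\zeta_s|^p+4$ may be replaced by $8$ when we take expectations. By \eqref{eq-incr},
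\[
\E\sum_s\alpha_s^j\zeta_s\le2^{-j}\cro{\tfrac14\E\Xi+C(j+1)N\beta}.
\]
Summing over $j\ge0$ gives \eqref{eq-chain}.\qed

\subsection{Proof of Proposition~\ref{prop-gauss}}
Let $a=n^{-1/3}$ and fix $q\in(0,1/2)$ with $2(1-q)>c$. Let $\theta_1,\ldots,\theta_n$ be i.i.d., equal to $1$ with probability $1-q$ and to $1-1/q$ otherwise. Then $\E\theta_1=0$, $\E|\theta_1-1|=1$ and $\E|\theta_1|=2(1-q)$. Under each of the two priors $f\et=a\theta$ and $f\et=-a\theta$, we have $\E[\ell(f\et,\cG)]\le a$, and $f\et$ is bounded by $a/q\le1$ for large $n$.

The $\chi^2$-divergence of the marginal distribution of $Y_i$ from the standard Gaussian is $\E\exp(a^2\theta_1\theta_2)-1=O(a^4)$. Since $a\to0$ and $na^4\to0$, under both priors the distribution of $(\theta_i,Y)$ is within $o(1)$, in total variation, of the one for which $Y$ is standard Gaussian and independent of $\theta_i$. We may truncate the estimator to $[-a/q,a/q]^n$. As $|h-a\theta_i|+|h+a\theta_i|\ge2a|\theta_i|$ for all $h$, the average of its two Bayes risks is at least $[2(1-q)-o(1)]a$. This exceeds $ca+K/\sqrt n$ for large $n$.\qed

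\end{document}
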